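\documentclass[letterpaper]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[bookmarksdepth=2]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\renewcommand{\bar}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\Hm}{\mathbb H^*}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Power-law bounds for the quasiconformal uniformization of Schottky sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider disjoint Jordan regions in the sphere, any two of which can be sent to round disks by a $K$-quasiconformal homeomorphism of the sphere. Ntalampekos proved that a single quasiconformal map sends all of them to disks, with dilatation bounded by an unspecified function of $K$. We prove that the dilatation can be taken to be at most $K^C$ for an absolute constant $C$, and that no exponent smaller than $4$ is possible. In particular, the dilatation grows polynomially as $K\to\infty$ and tends to $1$ at a linear rate as $K\to1$. We deduce a bound of the same form in Bonk's uniformization theorem for carpets.
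\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines, up to the value of an exponent, how much dilatation is needed to make a collection of Jordan regions round, given the dilatation needed for each pair. We begin with the known results.

\subsection{Background}
By a \textit{disk} we mean a component of the complement of a circle in the Riemann sphere $\widehat\C$. A \textit{Schottky set} is what remains of $\widehat\C$ after disjoint disks are removed. Such sets are very rigid \cite{BKM09}, so it is useful to know which sets are quasiconformally equivalent to them.

Herron \cite{Her87} and Herron--Koskela \cite{HK90} obtained such an equivalence for closures of uniform domains. Bonk \cite{Bon11} used the transboundary modulus of Schramm \cite{Sch95} to treat all collections of disjoint uniform quasidisks $U_i$ for which the relative distances
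$$\Delta(\partial U_i,\partial U_j)=\frac{\dist(\partial U_i,\partial U_j)}{\min\{\diam \partial U_i,\diam \partial U_j\}},\qquad i\ne j,$$
are bounded below. Ntalampekos \cite{Nta25} then found a necessary and sufficient condition, which allows the regions to touch.

Let $\{U_i\}_{i\in I}$ consist of at least two disjoint Jordan regions with distinct boundaries, and let $S=\widehat\C\setminus\bigcup_iU_i$. The collection is \textit{pairwise $K$-circularizable} if for all $i\neq j$ some $K$-quasiconformal homeomorphism of $\widehat\C$ takes both $U_i$ and $U_j$ to disks. A \textit{uniformizing map} is a quasiconformal homeomorphism of $\widehat\C$ that takes every $U_i$ to a disk and whose Beltrami coefficient vanishes a.e.\ on $S$.

\begin{theorem}[{\cite[Theorem 1.1]{Nta25}}]\label{thm:N}
A pairwise $K$-circularizable collection has a uniformizing map whose dilatation is bounded in terms of $K$. Any two uniformizing maps agree on $S$ up to postcomposition with a M\"obius transformation.
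\end{theorem}

The condition on pairs has since been described geometrically \cite{Nta26a} and used in complex dynamics \cite{LN26}; see also the survey \cite{Nta26b}. As far as we know, no rate has been given for the bound in Theorem \ref{thm:N}. The proof in \cite{Nta25} loses fixed constants at several steps, so its bound does not tend to $1$ as $K\to1$. For large $K$ it goes through a quasisymmetry constant that is the exponential of a modulus estimate.

\subsection{Main result}
We show that the dependence on $K$ is a power law on the whole range $K\geq1$. The maximal dilatation of a map $f$ is denoted by $K(f)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $K\geq1$, every pairwise $K$-circularizable collection has a uniformizing map $f$ with
$$K(f)\leq K^C\qquad\text{and}\qquad K(f)\le CK^{73}.$$
\end{theorem}

Thus, if distance is measured by the logarithm of the dilatation, the distance from a collection to the round collections is comparable to the supremum of the corresponding distances for its pairs. The constant does not depend on the number of regions or on how close they are to each other. A loss of a power cannot be avoided, even for maps that need not be conformal on $S$.

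\begin{theorem}\label{thm:lower}
Let $K>1$ and $H<K^4$. There is a pairwise $K$-circularizable collection such that every quasiconformal homeomorphism of $\widehat\C$ taking all of its regions to disks has dilatation greater than $H$.
\end{theorem}

Hence the best bound $H(K)$ in Theorem \ref{thm:N} satisfies
$$K^4\leq H(K)\leq K^C\qquad\text{for all $K\geq1$}.$$
We do not determine the best exponent. We have not tried to minimize the number $73$, and the constant $C$ comes in part from a compactness argument.

\begin{problem}
Is $H(K)\leq K^{4+o(1)}$ as $K\to\infty$?
\end{problem}

Theorem \ref{thm:main} appears to be new also for the separated collections considered by Bonk. In that setting it takes the following form.

\begin{corollary}\label{cor:bonk}
Let $\{U_i\}_{i\in I}$ be at least two disjoint $L$-quasidisks such that $\Delta(\partial U_i,\partial U_j)\geq\Delta_0>0$ for $i\neq j$. Then there is a uniformizing map of dilatation at most $L^{C(\Delta_0)}$.
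\end{corollary}

It also shows that the rigidity theorem of Bonk--Kleiner--Merenkov \cite{BKM09}, which in the plane is the case $K=1$ below, is stable. The dilatation of $g$ does not enter the conclusion.

\begin{corollary}\label{cor:stable}
Let $T=\widehat\C\setminus\bigcup_iD_i$ be a Schottky set of area zero and let $g$ be a quasiconformal homeomorphism of $\widehat\C$. If $\{g(D_i)\}$ is pairwise $K$-circularizable, then $g|_T$ has a $K^C$-quasiconformal extension to $\widehat\C$.
\end{corollary}

\subsection{Proof outline}
It suffices to treat finite collections. Theorem \ref{thm:N} supplies a uniformizing map, and our task is to extend its boundary values efficiently to each $U_i$. Large and small values of $K$ require different methods.

\subsubsection*{Large dilatation}
We first show that the boundary map, viewed as a homeomorphism $h$ of $\R$, and its inverse have quasisymmetry constants at most $\exp(CK^{36})$. This step follows the strategy of \cite{Nta25}: two large regions are removed by repeated reflection, and a length--area argument in the style of \cite{Sch95,Bon11} handles the rest. We redo it with polynomial constants and for two arbitrary circularizable collections, so that it applies to $h^{-1}$ too.

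The known estimates for the Beurling--Ahlfors extension \cite{BA56,Leh83} and the minimal Lagrangian extension \cite{Sep19} are powers of the quasisymmetry constant, and would give a bound exponential in a power of $K$. We prove instead that the extremal extension has dilatation at most a constant times the product of the \textit{logarithms} of the two quasisymmetry constants (Theorem \ref{thm:ext}). The proof uses the polygon mappings of Reich and Strebel \cite{RS74,Str99}. We have not found this estimate in the literature.

\subsubsection*{Small dilatation}
Let $\delta=\log K$, and let $e^t$ be the least dilatation of a uniformizing map. We must show that $t\leq C\delta$. By reflections we replace the inverse map with one that is almost conformal outside a family of small disks and keeps these disks almost round. The errors are $O(\delta)$. If $\delta/t$ is small, an area inequality for almost round images then forces the new map to be within $o(t)$ of the identity. On the other hand, extremality gives a normalization in which it moves a point by at least $ct$.

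For exactly round images, the area inequality is a classical tool for proving uniqueness of circle domains; compare \cite{Shi41} and the fixed point index of \cite{HS93}. What we need is its error term, which is $O(\delta(\delta+t))$ and therefore small compared with $t^2$.

\section{Preliminaries}

\subsection{Notation}
The letters $C,c$ denote positive absolute constants that may change from line to line. Dependence on parameters is shown in parentheses. We write $\sigma$ for the spherical metric, in which $\widehat\C$ has diameter $\pi$. We write $D(x,r)$ for a Euclidean disk, $\D=D(0,1)$, and $\Hp,\Hm$ for the upper and lower half-planes. The symbol $|E|$ means Euclidean area, or length if $E$ is an interval.

A ring domain has \textit{width} $\log(R/r)$ if it is conformally equivalent to $\{r<|z|<R\}$. For $A=\{r<|z|<R\}$ and a connected set $Z$, we let $w_A(Z)$ be the length of the interval $\{\log|z|:z\in Z\cap A\}$.

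For an increasing homeomorphism $h$ of $\R$, let $\rho(h)$ be the supremum of $|h(I)|/|h(I')|$ over adjacent intervals $I,I'$ of equal length.

\subsection{Quasiconformal maps}
Quasiconformal maps preserve orientation, except when they are called reflections. A quasiconformal map is \textit{$L$-quasiconformal on} a measurable set if its pointwise dilatation is at most $L$ a.e.\ there. A homeomorphism of $\widehat\C$ is \textit{normalized} if it fixes $0,1,\infty$. Let $d$ be the hyperbolic distance of curvature $-1$ on $\C\setminus\{0,1\}$. We use the following standard facts; see \cite{Ahl06,LV73,AIM09}.

\begin{enumerate}[label=(Q-\arabic*)]
\item\label{q:glue} Quasicircles have area zero. Points and quasicircles are removable for quasiconformal homeomorphisms.
\item\label{q:limit} The normalized $L$-quasiconformal maps form a compact family, which is bounded in $W^{1,p}_{\mathrm{loc}}(\C)$ for some $p=p(L)>2$. If the members of a convergent sequence are $1$-quasiconformal on a measurable set, so is the limit \cite[Lemma 2.3]{Nta25}.
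\item\label{q:teich} If $F$ is normalized, then $d(F(z),z)\leq\log K(F)$ for $z\in\C\setminus\{0,1\}$. The density $\lambda$ of $d$ is bounded below on bounded sets, and $1/\lambda(z)=O(|z|\log|z|)$ as $z\to\infty$.
\item\label{q:ring} A ring of width $w>C$ that separates $0$ from $\infty$ contains a closed round annulus centered at $0$ of width $w-C$.
\item\label{q:BA} If $\rho(h)<\infty$, then $h$ extends to a $\rho(h)^2$-quasiconformal self-map of $\Hp$, and by symmetry of $\Hm$ \cite{BA56}.
\item\label{q:cut} Let $\chi$ be $C^1$ on $\{r\leq|z|\leq R\}$, with $|\chi(z)-z|/R+\|D\chi(z)-\mathrm{Id}\|\leq\varepsilon$. If $\varepsilon$ is small in terms of $R/r$, then a radial cutoff function $\eta$ gives a $(1+C(R/r)\varepsilon)$-quasiconformal embedding $z+\eta(z)(\chi(z)-z)$ of the annulus. It equals $\chi$ on a prescribed boundary circle and the identity on the other.
\end{enumerate}

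\subsection{Quasidisks}
A \textit{$\Lambda$-quasidisk} is the image of a disk under a $\Lambda$-quasiconformal homeomorphism of $\widehat\C$. Its boundary admits a $\Lambda^2$-quasiconformal reflection. Hence the Riemann map of its exterior extends to a $\Lambda^2$-quasiconformal map of $\widehat\C$. Conversely, the existence of such an extension implies that the region is a $\Lambda$-quasidisk \cite[Theorem 4]{Smi10}.

We also use the area theorem of K\"uhnau and Lehto \cite{Leh71}. If $w+\sum_{n\geq1}b_nw^{-n}$ is conformal for $|w|>1$ and has an $e^{2\theta}$-quasiconformal extension to $\widehat\C$, then
\begin{equation}\label{eq:areathm}
\sum_{n\geq1} n|b_n|^2\leq\tanh^2\theta.
\end{equation}

Quasidisks are known to be fat \cite{GM85,Sch95}. We include the argument because we need a polynomial constant.

\begin{lemma}\label{lem:fat}
Let $Z$ be a $\Lambda$-quasidisk.
\begin{enumerate}[label=\normalfont(\roman*)]
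\item If $x\in Z\cap\C$ and $Z\not\subset D(x,r)$, then $|Z\cap D(x,r)|\geq c\Lambda^{-2}r^2$.
\item If $A=\{r<|z|<R\}$ and $\omega=w_A(Z)$, then
$$\int_{Z\cap A}|z|^{-2}\geq c\Lambda^{-2}\min\{\omega,\omega^2\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a $(3/r)$-Lipschitz function $u$ that equals $0$ on $D(x,r/3)$ and $1$ outside $D(x,2r/3)$. Extend $u|_{\bar Z}$ to the sphere by a $\Lambda^2$-quasiconformal reflection. The extension has Dirichlet integral at most $9(1+\Lambda^2)r^{-2}|Z\cap D(x,r)|$. A path in $Z$ from $x$ to $\partial D(x,r)$ contains two continua of diameter at least $r/3$, at distance at most $2r$, on which $u$ equals $0$ and $1$ respectively. By the Loewner property of the sphere, the Dirichlet integral is at least $c$.

(ii) Assume that $\omega>0$. Divide the interval $\{\log|z|:z\in Z\cap A\}$ into $\lceil\omega\rceil$ equal parts, of length $\ell\leq1$. For each part choose $x\in Z$ with $\log|x|$ at its midpoint. The disks $D(x,\ell|x|/4)$ are disjoint, lie in $A$, and do not contain $Z$. By (i), the integral is at least $c\Lambda^{-2}\lceil\omega\rceil\ell^2=c\Lambda^{-2}\omega\ell$. Finally, $\ell\geq\min\{\omega,1/2\}$.
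\end{proof}

The next lemma is the area inequality mentioned in the outline.

\begin{lemma}\label{lem:area}
Let $G$ be an $e^s$-quasiconformal homeomorphism of $\C$, and let $B$ be a Euclidean disk such that $G(B)$ is an $e^\theta$-quasidisk. Then
$$\Big|\int_B G_z\Big|^2\leq\big(\cosh\theta+\sinh\theta\,\sinh(\theta+s/2)\big)^2\,|B|\,|G(B)|.$$
\end{lemma}

\begin{proof}
After composing with similarities, we may assume that $B=\D$ and that the exterior Riemann map of $G(\D)$ is $\Psi(w)=w+\sum_{n\geq1}b_nw^{-n}$. Extend $\Psi$ to an $e^{2\theta}$-quasiconformal map of $\widehat\C$. By \eqref{eq:areathm},
\begin{equation}\label{eq:areaG}
|G(\D)|=\pi\Big(1-\sum n|b_n|^2\Big)\geq\pi/\cosh^2\theta.
\end{equation}
The map $P=\Psi^{-1}\circ G$ is an $e^{s+2\theta}$-quasiconformal self-map of $\D$. The function $E(w)=\sum b_n\bar w^{\,n}$ extends continuously to $\bar\D$, and $G=P+E\circ P$ on $\partial\D$. Both sides are continuous on $\bar \D$ and lie in $W^{1,2}(\D)$, so
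$$\int_\D G_z=\int_\D P_z+\int_\D(E\circ P)_z.$$
The first term on the right has modulus $\frac12|\int_{\partial\D}P\,d\bar z|\leq\pi$.

Since $E$ is antiholomorphic, $|(E\circ P)_z|=|E_{\bar w}\circ P|\,|P_{\bar z}|$. The dilatation bound for $P$ gives $|P_{\bar z}|^2\leq\sinh^2(\theta+s/2)J_P$. Changing variables, we obtain
$$\int_\D|(E\circ P)_z|^2\leq\sinh^2(\theta+s/2)\int_\D|E_{\bar w}|^2\leq\pi\sinh^2(\theta+s/2)\tanh^2\theta.$$
Thus $|\int_\D G_z|\leq\pi(1+\tanh\theta\sinh(\theta+s/2))$. Now use \eqref{eq:areaG}.
\end{proof}

\section{Separated pairs of quasidisks}

The results of this section are used only for Corollary \ref{cor:bonk} and Theorem \ref{thm:lower}. Let $U,V$ be Jordan regions with disjoint closures. A lower bound for $\Delta(\partial U,\partial V)$ is quantitatively equivalent to a lower bound for the width of the ring between them. By a result of Herron \cite{Her87} (see \cite[Proposition 3.1]{Nta25}), two $L$-quasidisks bounding a ring of width at least $m$ form a $C(L,m)$-circularizable pair. We sharpen this in two ways.

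\begin{proposition}\label{prop:sep}
Two $L$-quasidisks $U,V$ bounding a ring of width at least $m>0$ form an $L^{C(m)}$-circularizable pair.
\end{proposition}

\begin{proof}
Take an $L^2$-quasiconformal map that is conformal off $\bar U$, sends $U$ to $\widehat\C\setminus\bar\D$, and sends a point of $V$ to $0$. The image $V'$ of $V$ is an $L^3$-quasidisk. By Gr\"otzsch's theorem, $V'\subset D(0,r)$ with $r=r(m)<1$. Let $\chi$ be an $L^6$-quasiconformal map that is conformal off $\bar{V'}$, takes $V'$ to a disk, and satisfies $\chi(z)=z+O(1/z)$ at $\infty$. Applying \eqref{eq:areathm} to $\chi(rz)/r$ gives
$$|\chi(z)-z|+|\chi'(z)-1|\leq C(m)\log L\qquad\text{for }(1+r)/2\leq|z|\leq1.$$
If $\log L\leq c(m)$, we use \ref{q:cut} in this annulus to make $\chi$ the identity outside $\D$. Both regions are then round, and the total dilatation is at most $L^{C(m)}$.

Suppose that $\log L>c(m)$. Since $\chi$ is univalent for $|z|>r$, the region $\chi(\widehat\C\setminus\bar\D)$ is a $C(m)$-quasidisk. Together with the disk $\chi(V')$ it bounds a ring of width at least $m$. By Herron's result this pair is $C(m)$-circularizable. The total dilatation is at most $C(m)L^8\leq L^{C'(m)}$.
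\end{proof}

\begin{lemma}\label{lem:far}
Let $K>L\geq1$. Two $L$-quasidisks $U,V$ bounding a ring of sufficiently large width, depending only on $K$ and $L$, form a $K$-circularizable pair.
\end{lemma}

\begin{proof}
By \ref{q:ring} we may assume that $U\subset D(0,1/R)$ and $V\subset\widehat\C\setminus D(0,R)$ with $R$ large. Choose $L$-quasiconformal maps $\Phi_U,\Phi_V$ taking $U,V$, respectively, onto $\D$, with $\Phi_U(\infty)=\Phi_V(0)=\infty$. Let $F$ be the normalized map with the Beltrami coefficient of $\Phi_U$ in $\D$ and that of $\Phi_V$ outside $\D$.

The map $F\circ\Phi_U^{-1}$ is conformal on $\Phi_U(\D)$. This set contains a disk $D(0,R')$, where $R'\to\infty$ as $R\to\infty$. By Koebe's distortion theorem, $F\circ\Phi_U^{-1}$ followed by a similarity is $C^1$-close to the identity on $\bar{D(0,2)}$. Using \ref{q:cut}, we change it inside $D(0,2)$ so that it is a similarity on $\D$. This alters $F$ only in $\D$, makes $F(U)$ a disk, and multiplies the dilatation by $1+o(1)$. The same construction outside $\D$ makes $F(V)$ a disk.
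\end{proof}

\section{Geometry of disks and reflections}

\subsection{Reflections in two disks}\label{sec:two}
Let $B_1,B_2$ be disjoint disks with distinct boundaries, and let $X=\widehat\C\setminus(\bar{B_1}\cup\bar{B_2})$. Let $\Gamma$ be the group generated by the reflections $\xi_1,\xi_2$ in $\partial B_1,\partial B_2$. We call the sets $\gamma(X)$, $\gamma\in\Gamma$, \textit{tiles}. In suitable coordinates the two circles are concentric or are parallel lines. Hence the tiles are disjoint, and they cover the sphere except for the circles $\gamma(\partial B_i)$ and at most two points.

Suppose that a quasiconformal map $G$ of $\widehat\C$ takes $B_1,B_2$ to disks $B_1',B_2'$. Let $\gamma\mapsto\gamma'$ be the corresponding isomorphism of reflection groups. In the same coordinates one sees that the formula
$$\widetilde G=\gamma'\circ G\circ\gamma^{-1}\quad\text{on }\gamma(\bar X)$$
defines a homeomorphism of $\widehat\C$, which is quasiconformal by \ref{q:glue}. We call it the \textit{equivariant extension} of $G|_{\bar X}$.

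The following lemma plays the role of \cite[Proposition 4.5]{Nta25}. It controls whole tiles, so it applies to quasidisks as well as to disks.

\begin{lemma}\label{lem:thin}
If $B_1$ and $B_2$ have spherical radii at least $\pi/2-\varepsilon$, then each tile lies within spherical distance $C\varepsilon$ of a circle. In particular, it has spherical area at most $C\varepsilon$, and each disk contained in it has spherical diameter at most $C\varepsilon$.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon<1/10$. As the disks are disjoint, both radii are within $\varepsilon$ of $\pi/2$, and the centers are within $2\varepsilon$ of being antipodal. The reflection in a circle depends smoothly on its center and radius, so $\sigma(\xi_1(z),\xi_2(z))\leq C\varepsilon$ for all $z$. Therefore $\tau=\xi_2\circ\xi_1$ and $\tau^{-1}$ move every point by at most $C\varepsilon$.

We have $\tau(B_1)=\widehat\C\setminus\xi_2(\bar{B_1})\supset X$, so $X\subset\tau(B_1)\setminus B_1$. For $\gamma\in\Gamma$ we have $\gamma\tau\gamma^{-1}=\tau^{\pm1}$, and hence
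$$\gamma(X)\subset\tau^{\pm1}(\gamma(B_1))\setminus\gamma(B_1).$$
Every point of the last set is within $C\varepsilon$ of the circle $\gamma(\partial B_1)$.
\end{proof}

\subsection{Passing to small disks}
In the next statement it is essential that $N$ does not depend on the configuration.

\begin{proposition}\label{prop:small}
For each $\eta>0$ there is $N=N(\eta)$ with the following property. Let $\{D_i\}_{i\in I}$ be a finite collection of disjoint disks with $D_1=\Hm$. Let $g$ be a normalized $e^t$-quasiconformal map that is $1$-quasiconformal off $\bigcup_iD_i$. Suppose that $\{g(D_i)\}_{i\in I}$ is pairwise $e^\delta$-circularizable. Then there are a normalized quasiconformal map $G$ and a collection $\mathcal B$ of disjoint disks, each of spherical diameter at most $\eta$, such that
\begin{enumerate}[label=\normalfont(\roman*)]
\item $K(G)\leq e^{t+N\delta}$, and $G$ is $e^{N\delta}$-quasiconformal off $\bigcup\mathcal B$;
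\item $G(B)$ is an $e^{N\delta}$-quasidisk for each $B\in\mathcal B$;
\item $d(G(-1),g(-1))\leq\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varepsilon=\eta/C$, with $C$ as in Lemma \ref{lem:thin}. Note that $D_1$ has spherical radius $\pi/2$.

\textit{Case 1: some other disk, say $D_2$, has radius at least $\pi/2-\varepsilon$.} Let $\phi$ be a normalized $e^\delta$-quasiconformal map taking $g(D_1)$ and $g(D_2)$ to disks. Let $G$ be the equivariant extension of $\phi\circ g$ with respect to $D_1,D_2$. Let $\mathcal B$ consist of the disks $\gamma(D_j)$, where $\gamma\in\Gamma$ and $j\neq1,2$. These have diameter at most $\eta$ by Lemma \ref{lem:thin}. Conditions (i) and (ii) hold with $N=2$. Since $G=\phi\circ g$ on $\partial D_1$, the map $G$ is normalized, and (iii) follows from \ref{q:teich}.

\textit{Case 2: all other disks have radius less than $\pi/2-\varepsilon$.} Let $\xi_i$ be the reflection in $\partial D_i$, and let $R_i$ be an $e^{2\delta}$-quasiconformal reflection in $\partial g(D_i)$. Set $g_0=g$ and $\mathcal B_0=\{D_i\}_{i\in I}$. Inductively, define
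$$g_{n+1}=R_i\circ g_n\circ\xi_i\ \text{ on }D_i,\qquad g_{n+1}=g\ \text{ off }\textstyle\bigcup_iD_i,$$
$$\mathcal B_{n+1}=\{\xi_i(B):i\in I,\ B\in\mathcal B_n,\ B\cap D_i=\emptyset\}.$$
By induction and \ref{q:glue}, $g_n$ is an $e^{t+2n\delta}$-quasiconformal homeomorphism that is $e^{2n\delta}$-quasiconformal off $\bigcup\mathcal B_n$. It takes the disks of $\mathcal B_n$ to $e^{(2n+1)\delta}$-quasidisks, and it equals $g$ on $\partial D_1$. It remains to find $n=n(\eta)$ such that all disks of $\mathcal B_n$ have diameter at most $\eta$.

Rotate the sphere so that $D_i=D(0,a)$, where $a\leq1$. The spherical derivative of $\xi_i$ is
$$\frac{a^2(1+|z|^2)}{|z|^2+a^4}=1-\frac{(1-a^2)(|z|^2-a^2)}{|z|^2+a^4},$$
which is at most $1$ outside $D_i$. If $i\neq1$, then $a\leq1-c(\eta)$. Moreover, $\sigma(z,D_i)\geq\eta/4$ implies $|z|\geq e^{\eta/4}a$. At such points the derivative is therefore at most $1-c'(\eta)$.

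A disk of $\mathcal B_n$ is obtained from one of $\mathcal B_0$ by $n$ reflections. Each reflection $\xi_i$ is applied to a disk disjoint from $D_i$, and consecutive reflections are different. Thus the spherical area never increases. If the last disk has diameter greater than $\eta$, then all disks in the sequence have radius greater than $\eta/2$. Each then contains a concentric disk of radius $\eta/4$, at distance at least $\eta/4$ from the next $D_i$. So each of the at least $\lfloor n/2\rfloor$ steps with $i\neq1$ lowers the area by at least $c''(\eta)>0$. This bounds $n$ in terms of $\eta$.
\end{proof}

\section{Extension of quasisymmetric maps}

\begin{theorem}\label{thm:ext}
Let $h$ be an increasing homeomorphism of $\R$ with $\rho(h)\leq e^a$ and $\rho(h^{-1})\leq e^b$, where $a,b\geq1$. Then $h$ extends to a $Cab$-quasiconformal self-map of $\Hp$.
\end{theorem}

For closed dyadic intervals, write $I\sim I'$ if they intersect and $|I'|/|I|\in\{1/2,1,2\}$. Let $c_I$ be the midpoint of $h(I)$, and set $p_I=c_I+i|h(I)|$.

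\begin{lemma}\label{lem:sum}
Let $h$ be as in Theorem \ref{thm:ext} and let $q$ be holomorphic in $\Hp$. Denote by $d_q$ the path distance defined by $|q|^{1/2}|dw|$. Then
$$\sum_{I\sim I'}d_q(p_I,p_{I'})^2\leq Cab\int_\Hp|q|.$$
\end{lemma}

\begin{proof}
By symmetry, it suffices to sum over the pairs with $|h(I)|\leq|h(I')|$. Join $p_I$ to $p_{I'}$ by the path $\beta=\beta(I,I')$ that rises vertically to height $|h(I')|$ and then runs horizontally. Since $h(I)$ meets $h(I')$, we have $|c_I-c_{I'}|\leq|h(I')|$. Since $I'\subset5I$, we have $|h(I')|\leq e^{Ca}|h(I)|$. So the hyperbolic length of $\beta$ is at most $Ca$.

Let $N(\beta)$ be the union of the disks $D(w,\frac12\im w)$, $w\in\beta$. The mean value inequality bounds $(\im w)^2|q(w)|$ by $C$ times the integral of $|q|$ over this disk. For a fixed $\zeta$, the points $w\in\beta$ whose disks contain $\zeta$ have bounded total hyperbolic length. By the Cauchy--Schwarz inequality and Fubini's theorem,
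$$d_q(p_I,p_{I'})^2\leq Ca\int_\beta(\im w)^2|q(w)|\,\frac{|dw|}{\im w}\leq Ca\int_{N(\beta)}|q|.$$
We finish by showing that each $\zeta=x+iy\in\Hp$ lies in at most $Cb$ of the sets $N(\beta)$.

Suppose that $\zeta\in D(w,\frac12\im w)$ with $w\in\beta(I,I')$. Then $2y/3<\im w<2y$ and $|\re w-x|<y$. From the shape of $\beta$,
$$|h(I)|\leq\im w\leq|h(I')|\qquad\text{and}\qquad|\re w-c_I|\leq\im w.$$
Hence $h(I)\subset J\coloneqq[x-4y,x+4y]$, and $h(I')$ is an interval of length at least $2y/3$ that meets $J$. The first fact gives $|I'|\leq2|h^{-1}(J)|$. By the second, $h(I')$ contains an interval $J_1$ of length $y/2$ that meets $J$. Then $J\subset33J_1$, so
$$|h^{-1}(J)|\leq e^{Cb}|h^{-1}(J_1)|\leq e^{Cb}|I'|.$$
This leaves at most $Cb$ possible values of $|I'|$. For each value, the intervals $h(I')$ do not overlap, meet $J$, and have length at least $2y/3$, so their number is bounded. For each $I'$ there are boundedly many $I$.
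\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Let $E\subset\R\cup\{\infty\}$ be a finite set of at least four points, including $0,1,\infty$. Let $f_E$ be the extremal quasiconformal self-map of $\Hp$ that agrees with $h$ on $E$, and let $K_E=K(f_E)$. It suffices to show that $K_E\leq Cab$. Indeed, we may then let $E$ increase to a dense set and pass to a limit.

Assume that $K_E>1$. We recall Teichm\"uller's theorem for polygons \cite{RS74,Str99}. There are rational quadratic differentials $q_0,q$, real on $\R$, whose only poles are simple and lie in $E$ and $h(E)$, respectively. In their natural coordinates, $f_E$ is the map $(\xi,\eta)\mapsto(K_E\xi,\eta)$. In particular,
\begin{equation}\label{eq:norms}
\int_\Hp|q|=K_E\int_\Hp|q_0|.
\end{equation}
Apart from finitely many arcs, $\Hp$ is a finite union of $q_0$-rectangles. They are swept out by horizontal trajectories, each of which joins two \textit{sides}, that is, components of $\R\setminus E$.

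Extend $d_q$ to $\Hp\cup(\R\setminus h(E))$. Let $\alpha$ be one of these trajectories, of $q_0$-length $\ell(\alpha)$, joining the sides $s_1$ and $s_2$. Then
\begin{equation}\label{eq:height}
d_q(h(s_1),h(s_2))\geq K_E\,\ell(\alpha).
\end{equation}
To see this, double $f_E(\alpha)$ across $\R$. The result is a closed trajectory of $q$, of length $2K_E\ell(\alpha)$. It is shortest in its free homotopy class in $\widehat\C\setminus h(E)$ \cite[Chapter V]{Str84}, and this class contains the double of every path from $h(s_1)$ to $h(s_2)$.

Let $Q_I=I\times[|I|,2|I|]$ be the Whitney squares of $\Hp$. Take a smooth partition of unity $\{\chi_I\}$, with $\chi_I$ supported in the $|I|/10$-neighborhood of $Q_I$ and $|\nabla\chi_I|\leq C/|I|$. Define
$$u(z)=\sum_I\chi_I(z)\,d_q(p_I,h(s_1)).$$
Only the functions $\chi_{I'}$ with $I'\sim I$ are nonzero on $Q_I$. By the triangle inequality,
$$|\nabla u|\leq\varrho\coloneqq\frac C{|I|}\sum_{I'\sim I}d_q(p_I,p_{I'})\quad\text{on }Q_I.$$
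The function $\varrho$ does not depend on $s_1$. As $z\to x\in\R\setminus E$, the points $p_I$ that occur in $u(z)$ tend to $h(x)$, so $u(z)\to d_q(h(x),h(s_1))$. Thus \eqref{eq:height} gives $K_E\,\ell(\alpha)\leq\int_\alpha\varrho\,|dz|$.

Integrate this over all trajectories with respect to $d\eta$. Using Lemma \ref{lem:sum} and \eqref{eq:norms}, we get
$$K_E\int_\Hp|q_0|\leq\int_\Hp\varrho\,|q_0|^{1/2}\leq\Big(Cab\int_\Hp|q|\Big)^{1/2}\Big(\int_\Hp|q_0|\Big)^{1/2}=(CabK_E)^{1/2}\int_\Hp|q_0|.$$
Therefore $K_E\leq Cab$.
\end{proof}

\section{Distortion estimates}

\subsection{A length--area estimate}
The first lemma combines an upper and a lower bound for transboundary modulus; compare \cite[Section 8]{Bon11} and \cite[Section 5]{Nta25}.

\begin{lemma}\label{lem:la}
Let $\Lambda,W\geq1$, and let $F$ be a quasiconformal map of $\widehat\C$ that preserves $\Hp$ and fixes $0$ and $\infty$. Let $Z_k\subset\Hp$ be disjoint $\Lambda$-quasidisks whose images are $\Lambda$-quasidisks. Suppose that $F$ is $\Lambda^2$-quasiconformal on $\Hp\setminus\bigcup_kZ_k$. Let $A=\{r<|z|<R\}$, where $F(1)\leq r<R\leq|F(-1)|$. If $w_A(F(Z_k))\leq W$ for all $k$, then
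$$\log(R/r)\leq C\Lambda^4W.$$
\end{lemma}

\begin{proof}
Write $w=\log(R/r)$, $\omega_k=w_A(F(Z_k))$, and $Y=\Hp\setminus\bigcup_kZ_k$. Let $v$ be the function $\log|F|$ truncated to $[\log r,\log R]$. It is continuous and lies in $W^{1,2}_{\mathrm{loc}}(\C)$. Its oscillation on $Z_k$ is $\omega_k$, and
$$\int_Y|\nabla v|^2\leq\Lambda^2\int_A|z|^{-2}=2\pi\Lambda^2w.$$
For $1/2<s<3/2$, let $\gamma_s$ be the upper semicircle with center $-1/2$ and radius $s$. It joins $[0,1]$, where $v=\log r$, to $(-\infty,-1]$, where $v=\log R$. For a.e.\ $s$ the function $v$ is absolutely continuous on $\gamma_s$. Estimating the length of $v(\gamma_s)$, we find that
$$w\leq\int_{\gamma_s\cap Y}|\nabla v|\,|dz|+\sum_{k:\,Z_k\cap\gamma_s\neq\emptyset}\omega_k.$$
Let $\ell_k$ be the length of the interval of those $s$ for which $\gamma_s$ meets $Z_k$. Integration in $s$ gives
$$w\leq C\Lambda w^{1/2}+\Big(\sum_k\ell_k^2\Big)^{1/2}\Big(\sum_k\omega_k^2\Big)^{1/2}.$$
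If $\ell_k>0$, apply Lemma \ref{lem:fat}(i) with radius $\ell_k/3$ at a point of $Z_k$ on the middle semicircle. This gives $\ell_k^2\leq C\Lambda^2|Z_k\cap D(-1/2,2)|$, so $\sum\ell_k^2\leq C\Lambda^2$. Also $\omega_k^2\leq W\min\{\omega_k,\omega_k^2\}$, so Lemma \ref{lem:fat}(ii) gives $\sum\omega_k^2\leq C\Lambda^2Ww$. Hence $w\leq C\Lambda^2(Ww)^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:qs}
Let $\{U_i\}_{i\in I}$ and $\{V_i\}_{i\in I}$ be finite pairwise $L$-circularizable collections with $U_1=V_1=\Hm$. Let $F$ be a quasiconformal map of $\widehat\C$ that fixes $\infty$, takes each $U_i$ to $V_i$, and is $L$-quasiconformal off $\bigcup_iU_i$. Then
$$\log\rho(F|_\R)\leq CL^{18}.$$
\end{proposition}

\begin{proof}
The hypotheses are preserved by composition with increasing real affine maps and by conjugation with $z\mapsto-\bar z$. So we may assume that $F(0)=0$ and $F(1)<|F(-1)|$, and it suffices to bound the width of
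$$A=\{F(1)<|z|<|F(-1)|\}.$$
We claim that
\begin{equation}\label{eq:claim}
w_A(V_j)\leq CL^{14}\qquad\text{for all }j\neq1.
\end{equation}
Given this, Lemma \ref{lem:la} applied to the regions $U_j$, $j\neq1$, with $\Lambda=L$ completes the proof.

To prove \eqref{eq:claim}, suppose that $j=2$ and $w_A(V_2)>0$. Let $A'$ be the union of the circles in $A$ centered at $0$ that meet $V_2$. This is an annulus of width $w_A(V_2)$. Choose $L$-quasiconformal maps $\phi$ and $\psi$ taking $U_1,U_2$ and $V_1,V_2$, respectively, to disks. Let $\widetilde G$ be the equivariant extension of $G=\psi\circ F\circ\phi^{-1}$ with respect to $\phi(U_1),\phi(U_2)$, and put
$$\widetilde F=\psi^{-1}\circ\widetilde G\circ\phi.$$
This quasiconformal map equals $F$ on $\R\cup\{\infty\}$, so it preserves $\Hp$. It is $L^5$-quasiconformal off the disjoint sets
$$Z=\phi^{-1}(\gamma(\phi(U_k))),\qquad\gamma\in\Gamma,\ k\neq1,2.$$
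Each of them lies in $\Hp$ or in $\Hm$. Both $Z$ and $Z'=\widetilde F(Z)=\psi^{-1}(\gamma'(\psi(V_k)))$ are $L^3$-quasidisks.

We now estimate $\omega=w_{A'}(Z')$, assuming that it is positive. Let $A''$ be the union of the circles in $A'$ centered at $0$ that meet $Z'$. It has width $\omega$, and all of its circles meet each of $Z',V_1,V_2$. The ring $\psi(A'')$ has width at least $\omega/L$. Postcomposing $\psi$ with a M\"obius transformation does not change $Z'$. So by \ref{q:ring}, unless $\omega\leq CL$, we may assume that $\psi(A'')$ separates $0$ from $\infty$ and contains $\{1/Q\leq|z|\leq Q\}$, where
$$Q\geq2\qquad\text{and}\qquad2\log Q\geq\omega/L-C.$$
The connected sets $\psi(Z'),\psi(V_1),\psi(V_2)$ then meet both circles $|z|=1/Q$ and $|z|=Q$. Hence the disks $\psi(V_1),\psi(V_2)$ have spherical radii at least $\pi/2-2/Q$. By Lemma \ref{lem:thin}, the tile that contains $\psi(Z')$ has spherical area at most $C/Q$.

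On the other hand, $\psi(Z')=\gamma'(\psi(V_k))$ is an $L^2$-quasidisk. By Lemma \ref{lem:fat}(i), applied with radius $1/3$ at one of its points on the unit circle, its spherical area is at least $cL^{-4}$. Thus $Q\leq CL^4$, and
$$\omega\leq CL(1+\log L)\leq CL^2.$$
Apply Lemma \ref{lem:la} to $\widetilde F$, to the annulus $A'$, and to those sets $Z$ that lie in $\Hp$, with $\Lambda=L^3$ and $W=CL^2$. It shows that $A'$ has width at most $CL^{14}$, which is \eqref{eq:claim}.
\end{proof}

\subsection{Maps that keep small disks almost round}

\begin{proposition}\label{prop:dust}
Let $s_n>0$ be a bounded sequence, and let $\theta_n\geq0$ satisfy $\theta_n/s_n\to0$. Let $G_n$ be normalized $e^{s_n}$-quasiconformal maps. Let $\mathcal B_n$ be collections of disjoint disks whose spherical diameters tend to $0$ uniformly as $n\to\infty$. Suppose that $G_n$ is $e^{\theta_n}$-quasiconformal off $\bigcup\mathcal B_n$ and takes each $B\in\mathcal B_n$ to an $e^{\theta_n}$-quasidisk. Then
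$$v_n(z)\coloneqq\frac{G_n(z)-z}{s_n}\longrightarrow0$$
locally uniformly in $\C$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\sup_ns_n$. By \ref{q:teich}, the functions $v_n$ are locally uniformly bounded in $\C$. We have $|(v_n)_{\bar z}|\leq\frac12|(G_n)_z|$. By \ref{q:limit}, these derivatives are bounded in $L^p_{\mathrm{loc}}$ for some $p>2$. The interior Calder\'on--Zygmund estimate shows that $v_n$ is bounded in $W^{1,p}_{\mathrm{loc}}(\C)$. It therefore suffices to consider a subsequence along which $s_n\to s\geq0$ and $v_n\to v$, both locally uniformly and weakly in $W^{1,p}_{\mathrm{loc}}$, and to show that $v=0$.

Fix $a\in\C$ and a nonnegative function $\chi\in C_c^\infty(\C)$. Let $J_n$ be the Jacobian of $v_n(z)-az$. With $a_n=1+as_n$,
$$s_n^2J_n=|(G_n)_z-a_n|^2-|(G_n)_{\bar z}|^2.$$
Off $\bigcup\mathcal B_n$ this is at least $-C\theta_n^2J_{G_n}$. For large $n$, every $B\in\mathcal B_n$ that meets the support of $\chi$ is a bounded Euclidean disk. For such $B$, completing the square and using Lemma \ref{lem:area} gives
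\begin{align*}
s_n^2\int_BJ_n&=|G_n(B)|-2\re\Big(\bar{a_n}\int_B(G_n)_z\Big)+|a_n|^2|B|\\
&\geq|G_n(B)|-\frac1{|B|}\Big|\int_B(G_n)_z\Big|^2\geq-C\theta_n(\theta_n+s_n)\int_BJ_{G_n}.
\end{align*}
Define $\chi_n$ to be $\inf_B\chi$ on each $B\in\mathcal B_n$ and $\chi$ elsewhere. Then $0\leq\chi_n\leq\chi$ and $\chi_n\to\chi$ uniformly. The two estimates above yield
$$\int\chi_nJ_n\geq-C\,\frac{\theta_n(\theta_n+s_n)}{s_n^2}\int\chi J_{G_n}\longrightarrow0.$$
Since $J_n$ is bounded in $L^1_{\mathrm{loc}}$, we may replace $\chi_n$ by $\chi$ on the left in the limit. The weak continuity of Jacobians now gives
$$\int\chi\,\big(|v_z-a|^2-|v_{\bar z}|^2\big)\geq0.$$
As $\chi$ was arbitrary, $|v_{\bar z}|\leq|v_z-a|$ a.e. Letting $a$ range over a countable dense set, we conclude that $v_{\bar z}=0$ a.e. Thus $v$ is entire, and $v(0)=v(1)=0$.

If $s>0$, then $z+sv(z)$ is the limit of the maps $G_n$. It is a normalized conformal homeomorphism, so $v=0$. If $s=0$, then \ref{q:teich} gives $|v(z)|\leq1/\lambda(z)=O(|z|\log|z|)$. So $v$ is affine, and again $v=0$.
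\end{proof}

\section{Proof of the main theorem}

\subsection{Finite collections}
We start with the finite case, from which Theorem \ref{thm:main} will follow by a limiting argument.

\begin{theorem}\label{thm:finite}
Let $\{U_i\}_{i\in I}$ be a finite pairwise $K$-circularizable collection. Let $f$ be a uniformizing map that has the least dilatation among the quasiconformal maps agreeing with it on $S$. Then
\begin{enumerate}[label=\normalfont(\roman*)]
\item $K(f)\leq CK^{73}$;
\item $\log K(f)\leq C\log K$ if $K\leq2$.
\end{enumerate}
\end{theorem}

Such a map exists by Theorem \ref{thm:N} and compactness. Write $D_i=f(U_i)$. Minimality and \ref{q:glue} have the following consequence:
\begin{equation}\label{eq:min}
\text{if each $f|_{\partial U_i}$ extends $H$-quasiconformally to $U_i$, then $K(f)\leq H$.}
\end{equation}
Here the extensions are required to map $U_i$ onto $D_i$.

\begin{proof}[Proof of \textup{(i)}]
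Fix an index, which we call $1$. Choose a $K$-quasiconformal map $\phi$ with $\phi(U_1)=\Hm$. Choose a M\"obius map $M$ with $M(D_1)=\Hm$ such that $F=M\circ f\circ\phi^{-1}$ fixes $\infty$. The collections $\{\phi(U_i)\}$ and $\{M(D_i)\}$ are pairwise $K^2$-circularizable, and $F$ is $K$-quasiconformal off $\bigcup_i\phi(U_i)$.

Apply Proposition \ref{prop:qs} with $L=K^2$ to $F$ and to $F^{-1}$. For $h=F|_\R$ we get
$$\log\rho(h)\leq CK^{36}\qquad\text{and}\qquad\log\rho(h^{-1})\leq CK^{36}.$$
By Theorem \ref{thm:ext}, $h$ extends to a $CK^{72}$-quasiconformal self-map of $\Hm$. Composing with $\phi$ and $M^{-1}$ gives a $CK^{73}$-quasiconformal extension of $f|_{\partial U_1}$. Now use \eqref{eq:min}.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Put $g=f^{-1}$, $t=\log K(f)$, and $\delta=\log K$. By (i), $t\leq t_0$ for an absolute constant $t_0$. For a M\"obius map $\alpha$ taking $\Hm$ onto one of the disks $D_i$, let $g_\alpha$ be the normalized map obtained by postcomposing $g\circ\alpha$ with a M\"obius map. Set
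$$m=\sup_\alpha d(g_\alpha(-1),-1).$$
By \ref{q:teich}, $m\leq t_0$. We first show that
\begin{equation}\label{eq:close}
t\leq C_1(m+\delta)
\end{equation}
for an absolute constant $C_1$.

Fix $i$ and a M\"obius map $\alpha_0$ taking $\Hm$ onto $D_i$. Choose a $K$-quasiconformal map $\phi$ with $\phi(U_i)=\Hm$ such that $\phi\circ g\circ\alpha_0$ fixes $\infty$. Let $h$ be the restriction of this composition to $\R$. For $x\in\R$ and $y>0$ put $\alpha(z)=\alpha_0(x+yz)$. The number
$$\zeta=\frac{h(x-y)-h(x)}{h(x+y)-h(x)}$$
is the image of $g_\alpha(-1)$ under a normalized $K$-quasiconformal map. By \ref{q:teich}, $d(\zeta,-1)\leq m+\delta\leq t_0+\log2$. On this compact hyperbolic ball the function $\log|z|$ is Lipschitz with respect to $d$. Therefore $\log\rho(h)\leq C(m+\delta)$. By \ref{q:BA}, the map $f|_{\partial U_i}$ has an extension of dilatation at most $K\rho(h)^2$. So \eqref{eq:close} follows from \eqref{eq:min}.

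Suppose now that (ii) fails for every $C$. Then there is a sequence of finite collections with $0<t_n\leq t_0$ and $\delta_n/t_n\to0$. All the hypotheses are M\"obius invariant. By \eqref{eq:close}, for large $n$ we may therefore assume that $g_n$ is normalized, that $\Hm$ is one of its disks, and that
\begin{equation}\label{eq:moved}
d(g_n(-1),-1)\geq\frac{t_n}{3C_1}.
\end{equation}
Let $N(\cdot)$ be as in Proposition \ref{prop:small}. Choose $\eta_n\to0$ so slowly that $\theta_n=N(\eta_n)\delta_n$ satisfies $\theta_n/t_n\to0$. That proposition provides maps $G_n$ satisfying the hypotheses of Proposition \ref{prop:dust} with $s_n=t_n+\theta_n$. Hence $|G_n(-1)+1|=o(t_n)$, and so
$$d(g_n(-1),-1)\leq\delta_n+d(G_n(-1),-1)=o(t_n).$$
This contradicts \eqref{eq:moved}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $K\geq2$ we have $CK^{73}\leq K^{C'}$. So Theorem \ref{thm:finite} proves both bounds when $I$ is finite.

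Otherwise $I$ is countable. For $n\geq2$, let $f_n$ be a normalized uniformizing map for the first $n$ regions that satisfies both bounds. By \ref{q:limit}, a subsequence converges uniformly to a map $f$ that satisfies the same bounds. Each $f_n$ is $1$-quasiconformal on $S$, and hence so is $f$. For each $i$, the closed Jordan region $f(\bar{U_i})$ is a Hausdorff limit of closed disks, so $f(U_i)$ is a disk.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:bonk} and \ref{cor:stable}]
For the first, the collection is pairwise $L^{C(\Delta_0)}$-circularizable by Proposition \ref{prop:sep}, and Theorem \ref{thm:main} applies. For the second, $g^{-1}$ is a uniformizing map for $\{g(D_i)\}$, because $g(T)$ has area zero. By the uniqueness in Theorem \ref{thm:N}, it agrees on $g(T)$, up to a M\"obius transformation, with the map given by Theorem \ref{thm:main}.
\end{proof}

\subsection{The lower bound}
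The example consists of a sector surrounded by small, widely separated regions that are almost ellipses. The ellipses force a dilatation of almost $K^2$ outside the sector, and the angle of the sector contributes the same factor again.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose $1<K_0<K_1<K$ with $K_0^4>H$, and put $\Lambda=K_0^2$. Define $a,b,\beta$ by $a+b=2$, $b=\Lambda a$, and $\beta=\Lambda b$. Let
$$g(re^{i\vartheta})=\begin{cases}r^\beta e^{ib\vartheta},&0\leq\vartheta\leq\pi,\\ r^\beta e^{ia\vartheta},&-\pi\leq\vartheta\leq0.\end{cases}$$
This is a quasiconformal homeomorphism of $\widehat\C$, with dilatation $\Lambda$ in $\Hp$ and $\Lambda^2$ in $\Hm$. The region $U_1=g(\Hm)$ is a sector of angle $a\pi$. It is a $K_0$-quasidisk, as one sees by replacing $\beta$ with $\sqrt{ab}$ in the formula.

Let $P$ be large. We construct disks $D_j\subset\Hp$, $j\geq2$, in stages. At each stage, consider the complement in $\Hp$ of the closures of the disks already chosen. By Vitali's theorem, we can cover half of its spherical area by finitely many disjoint Euclidean disks contained in it. We take them so small that the spherical area density varies by at most a factor $2$ on each. We then add to our collection the concentric disks with radii $P$ times smaller.

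Each stage removes a fixed fraction of the remaining area, so the disks $D_j$ cover almost all of $\Hp$. Moreover, $PD_j\subset\Hp$ for each $j$. Any two of the disks $\Hm,D_2,D_3,\dots$ bound a ring of width at least $\log P$. Set $U_j=g(D_j)$. Then any two of the regions $U_1,U_2,\dots$ bound a ring of width at least $\Lambda^{-2}\log P$.

Let $A_j$ be the first-order Taylor polynomial of $g$ at the center of $D_j$. The map $g|_{\Hp}$ is homogeneous, and it is smooth and nonsingular up to the boundary away from $0$. Since $PD_j\subset\Hp$, the map $A_j^{-1}\circ g$ is $O(1/P)$-close to the identity on $2D_j$ in the scale-invariant $C^1$ norm, uniformly in $j$. By the cutoff in \ref{q:cut}, $U_j$ is the image of the ellipse $A_j(D_j)$ under a $(1+O(1/P))$-quasiconformal map of $\widehat\C$.

This ellipse has axis ratio $\Lambda$. Up to a similarity, its exterior Riemann map is $z+k/z$ with $k=(\Lambda-1)/(\Lambda+1)$, which has the $\Lambda$-quasiconformal extension $z+k\bar z$. So the ellipse is a $K_0$-quasidisk. For large $P$, all $U_j$ are therefore $K_1$-quasidisks, and the collection is pairwise $K$-circularizable by Lemma \ref{lem:far}.

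Let $f$ be a quasiconformal map taking every $U_j$ to a disk. The set $S$ has area zero, so both $f$ and $g^{-1}$ are uniformizing maps. By Theorem \ref{thm:N}, we may assume that $f=g^{-1}$ on $S$, and then $f(U_1)=\Hm$. For $R>1$, consider the curves in $U_1$ that join the two segments of $\partial U_1\cap\{1\leq|z|\leq R\}$. This family contains the circular arcs centered at $0$, so its modulus is at least $\log R/(a\pi)$. Its image consists of curves in $\Hm$ that join $[1,R^{1/\beta}]$ to $[-R^{1/\beta},-1]$. The function $1/(\pi|z|)$ on $\Hm\cap\{e^{-\pi}\leq|z|\leq e^\pi R^{1/\beta}\}$ is admissible for the image, whose modulus is thus at most $\log R/(\beta\pi)+2$. Letting $R\to\infty$, we obtain
$$K(f)\geq\beta/a=K_0^4>H.\qedhere$$
\end{proof}

\end{document}
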